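\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\LogCH}{\operatorname{LogCH}}
\newcommand{\DR}{\mathsf{DR}}
\newcommand{\LogDR}{\mathsf{LogDR}}
\newcommand{\B}{\mathsf B}
\newcommand{\N}{\mathsf N}
\newcommand{\J}{\mathsf J}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\lo}{\mathsf{log}}
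\newcommand{\ghost}{\overline{\mathsf M}}

\title{Tautological multiples of logarithmic\\ double ramification cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Holmes and Schwarz showed that the logarithmic double ramification cycle of a line bundle $\cL$ is a polynomial in boundary divisors and one further divisor class $\eta=\pi_*(c_1(\cL)^2)$. We prove that on the moduli space of stable curves the same holds for the product of this cycle with any logarithmic tautological class, for all genera, weights and twists. It follows that an $r$-fold double ramification cycle can be written using only one of its $r$ classes $\eta$, and that every tautological multiple of $\lambda_g$ is piecewise polynomial. The class $\eta$ cannot be omitted in any genus $g\ge2$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\pi\colon C\to\Mbar_{g,n}$ be the universal stable curve, let $k$ be an integer, and let $A=(a_1,\dots,a_n)$ be integers with sum $k(2g-2+n)$. The double ramification cycle $\DR(\cL)$ of
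\begin{equation}\label{eq:L}
\cL=\omega_{\lo}^{k}\Big(-\sum_i a_ix_i\Big)
\end{equation}
is a virtual class, of codimension $g$, for the locus of curves on which $\cL$ is trivial. It is computed by Pixton's formula \cite{JPPZ,BHPSS}. It is also the pushforward of a finer class $\LogDR(\cL)$, which lives on a log blowup of $\Mbar_{g,n}$ and hence in the logarithmic Chow ring $\LogCH(\Mbar_{g,n})$ \cite{Hol,HPS}.

Write $\B\subseteq\LogCH(\Mbar_{g,n})$ for the subring generated by the boundary divisors of all log blowups. Its elements are the classes of piecewise-polynomial functions. Write $T$ for the tautological ring of $\Mbar_{g,n}$, and $T^\lo$ for the ring generated by $T$ and $\B$. Finally put
\begin{equation}\label{eq:eta}
\eta=\pi_*(c_1(\cL)^2)=k^2\kappa_1-\sum_i a_i^2\psi_i,\qquad \Q[\eta]^\lo=\B[\eta].
\end{equation}
The central theorem of Holmes and Schwarz \cite{HS} gives
\begin{equation}\label{eq:HS}
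\LogDR(\cL)\in\Q[\eta]^\lo .
\end{equation}
They deduced that iterated double ramification cycles are tautological, which was proved independently in \cite{MR}. They also deduced that $\LogDR(\cL)$ is \emph{divisorial}, that is, a polynomial in divisor classes, as predicted by \cite[Conjecture C]{MPS}. An explicit polynomial was later found in \cite{HMPPS}, and there are now variants in $K$-theory \cite{ACH} and with a logarithmic target \cite{Joh}.

\subsection{Multiples of $\LogDR$ are divisorial}

The ring $\Q[\eta]^\lo$ is a small part of $T^\lo$. Its elements restrict on $\mathcal M_{g,n}$ to polynomials in $\eta$, so for large $g$ it does not contain $\kappa_2$. On the boundary, piecewise polynomials involve the two cotangent classes at a node only through their sum. Thus \eqref{eq:HS} does not cover the products of $\LogDR$ with $\psi$, $\kappa$ and Hodge classes that occur in Gromov--Witten theory. Our main theorem is that all these products lie in $\Q[\eta]^\lo$ as well.

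\begin{theorem}\label{thm:main}
Let $2g-2+n>0$, and let $\cL$ be any line bundle of the form \eqref{eq:L}. Then
\[
T^\lo\cdot\LogDR(\cL)\subseteq\Q[\eta]^\lo .
\]
More precisely, for each $\alpha\in T^\lo$ of codimension $d$ there is an element $P\in\B$ such that the codimension $c$ part of $\exp(-\eta/2)\,P$ equals $\alpha\cdot\LogDR(\cL)$ for $c=g+d$, and vanishes for $c>g+d$.
\end{theorem}

So the whole ideal generated by $\LogDR(\cL)$ is divisorial, and each homogeneous element of it has a formula of the same shape as Pixton's. The case $\alpha=1$ gives \eqref{eq:HS}. In Theorem \ref{thm:strong} we also allow $\alpha$ to be a stratum of a log blowup decorated with $\psi$ and $\kappa$ classes.

\begin{remark}
Some products of this kind have been studied before. For $k=0$, Buryak, Shadrin, Spitz and Zvonkine \cite{BSSZ} express $a_i\psi_i\cdot\DR$ through double ramification cycles of boundary strata. Costantini, Sauvaget and Schmitt \cite{CSS} do the same for $(a_i\psi_i-a_j\psi_j)\cdot\DR$ and any $k$. Their formulas are explicit, whereas we do not give a closed formula for $P$.
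\end{remark}

\subsection{Iterated double ramification cycles and $\lambda_g$}

The theorem has consequences in the ordinary Chow ring. Let $\N\subseteq T$ be the span of the \emph{normally decorated strata classes}
\begin{equation}\label{eq:normal}
j_{\Gamma*}\prod_{e=\{h,h'\}}(\psi_h+\psi_{h'})^{m_e},
\end{equation}
where $j_\Gamma\colon\Mbar_\Gamma\to\Mbar_{g,n}$ is the gluing map of a stable graph and $e$ runs over its edges. This subring is studied in \cite{MPS}; see also \cite{Pix18}. The $r$-fold cycle $\DR(\cL_1,\dots,\cL_r)$ is the pushforward of $\prod_j\LogDR(\cL_j)$ to $\Mbar_{g,n}$. By \eqref{eq:HS} it is a polynomial over $\N$ in the $r$ classes $\eta_j=\pi_*(c_1(\cL_j)^2)$. Any one of these classes is enough, even with tautological insertions.

\begin{corollary}\label{cor:rfold}
Let $r\ge 1$ and let $\cL_1,\dots,\cL_r$ be of the form \eqref{eq:L}. Then
\[
T\cdot\DR(\cL_1,\dots,\cL_r)\subseteq\N[\eta_1].
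\]
\end{corollary}

For the trivial bundle we have $\eta=0$ and $\DR=(-1)^g\lambda_g$. Molcho, Pandharipande and Schmitt \cite{MPS} proved that $\lambda_g$ is a polynomial in logarithmic boundary divisors. This extends to all its tautological multiples.

\begin{corollary}\label{cor:lambda}
For all $g,n$ with $2g-2+n>0$ we have $\lambda_g\cdot T\subseteq\N\subseteq\B$.
\end{corollary}

\subsection{Limits of the theorem}

In genus $0$ and $1$ the class $\eta$ lies in $\B$, so it can be dropped from Theorem \ref{thm:main}. This fails in every higher genus. Also, although Holmes and Schwarz prove \eqref{eq:HS} on the degree zero Picard stack $\mathfrak{Jac}$, our statement does not hold there.

\begin{proposition}\label{prop:sharp}
Let $g\ge2$.
\begin{enumerate}
\item If $n=3$, $k=0$ and $a_1a_2a_3\ne0$, then $\LogDR(\cL)\notin\B$.
\item On the stack $\mathfrak{Jac}$ of one-pointed prestable curves of genus $g$ with a line bundle of degree zero, $\psi_1\cdot\LogDR\notin\Q[\eta]^\lo$.
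\end{enumerate}
\end{proposition}

\subsection{Strategy of proof}

Consider the class $\kappa_1\lambda_g$ on $\Mbar_g$. On $\Mbar_{g,2}$, Pixton's class with weights $(b,-b)$ has the form
\[
\exp\big(b^2(\psi_1+\psi_2)/2\big)\,G(b),
\]
where $G(b)$ is a polynomial in $b$ with coefficients in $\B$. This class vanishes above codimension $g$ \cite{CJ}. Solve for $G(b)$ and take the coefficient of $b^2$ in codimension $g+1$. The result is that $(\psi_1+\psi_2)\lambda_g\in\B$.

Forgetful pushforward does not preserve $\B$. It does so if we first multiply by the $\psi$ class of the forgotten point; this is a form of the dilaton equation (Lemma \ref{lem:av}). Multiplying by $\psi_1\psi_2$ and forgetting both points gives $2(2g-1)\kappa_1\lambda_g\in\B$.

Extracting coefficients from Pixton's relations is a technique we take from \cite{CGJZ,CJWZ}. The obstacle to using it in general is that the sum of the weights is fixed, so the $\psi$ classes cannot be isolated one at a time. We remove this constraint in Proposition \ref{prop:free}. Adding a marking of weight $k$ does not change $\cL$. Changing its weight to $-k$ does not change $\eta$, but it does change the sum of the other weights. We treat the number of such markings as a polynomial variable, in a way that also makes sense for $k=0$, and then forget them. This gives an analogue of Pixton's class for weights with arbitrary sum, and settles the case where $\alpha$ is a monomial in $\psi$ and $\kappa$ classes.

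For a decorated stratum we factor the restriction of $\LogDR$ into contributions from the vertices (Lemma \ref{lem:split}). Here the exponential form of Theorem \ref{thm:main} is essential. When the exponentials of the vertices are multiplied, the two $\psi$ classes at a node receive equal coefficients, and their sum is a boundary class.

\subsection{Notation and conventions}

We work over $\mathbb C$, with rational Chow groups. We use \emph{codimension} for the grading of Chow rings and \emph{degree} for polynomials, and $z^c$ denotes the codimension $c$ part of an inhomogeneous class $z$. We set $\kappa_m=\pi_*(c_1(\omega_\lo)^{m+1})$. For the map $\pi\colon\Mbar_{g,n+1}\to\Mbar_{g,n}$ and $i\le n$ we then have
\begin{equation}\label{eq:forget}
\kappa_m=\pi^*\kappa_m+\psi_{n+1}^m,\qquad \psi_i=\pi^*\psi_i+D_i,\qquad \psi_{n+1}D_i=0,
\end{equation}
where the boundary divisor $D_i$ is the $i$th section.

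The integer $k$ is fixed in Sections 2--4. We write $\LogDR(A)$ for $\LogDR(\cL)$, and $\eta_b=k^2\kappa_1-\sum b_i^2\psi_i$ for any $b\in\Q^n$. Section numbers in \cite{HS} refer to its first arXiv version.

\section{Boundary classes in logarithmic Chow rings}

\subsection{Models}

Let $X$ be a smooth proper connected Deligne--Mumford stack with a normal crossings divisor, called the boundary. Its complement is the interior.

A \emph{model} of $X$ is a monoidal alteration $S\to X$ with $S$ smooth and simple \cite[\S3.2]{HS}. Simple means that every non-empty intersection of boundary components is smooth and connected. These intersections, including $S$ itself, are the \emph{closed strata}. Any finite set of monoidal alterations is dominated by a model. The ring $\LogCH(X)$ is the colimit of the rings $\CH(S)$, and each of its elements is already defined on a log blowup \cite[\S2.1]{HS}. Pushforward gives a $\CH(X)$-linear retraction $\nu_*\colon\LogCH(X)\to\CH(X)$.

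\begin{definition}
The graded subalgebra $\B(X)\subseteq\LogCH(X)$ is generated by the boundary components of all models.
\end{definition}

By \cite[\S3]{HS} this is the span of the classes of subdivided piecewise-polynomial functions. A morphism $Y\to X$ sending interior to interior induces a pullback on $\LogCH$, which takes $\B(X)$ into $\B(Y)$.

Let $\N(X)\subseteq\CH(X)$ be the span of the normalised closed strata of $X$, decorated with polynomials in the normal classes of the boundary branches containing them. For $\Mbar_{g,n}$ this is the span of \eqref{eq:normal}. By \cite[\S5]{MPS},
\begin{equation}\label{eq:MPS}
\N(X)\subseteq\B(X),\qquad \nu_*\B(X)=\N(X).
\end{equation}

\subsection{Leading classes}

\begin{definition}
Let $\eta\in\LogCH^1(X)$. A class $z\in\LogCH^d(X)$ is \emph{$\eta$-leading} if
\[
z+z'\in\exp(-\eta/2)\,\B(X)
\]
for some $z'$ whose components all have codimension less than $d$.
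\end{definition}

\begin{lemma}\label{lem:leading}\leavevmode
\begin{enumerate}
\item The $\eta$-leading classes of codimension $d$ form a subspace of $\B(X)[\eta]$, which depends only on $\eta$ modulo $\B^1(X)$.
\item Homogeneous elements of $\B(X)$ are $0$-leading. The product of an $\eta$-leading class and an $\eta'$-leading class is $(\eta+\eta')$-leading.
\item If $f\colon Y\to X$ sends interior to interior, then $f^*$ takes $\eta$-leading classes to $f^*\eta$-leading classes.
\end{enumerate}
\end{lemma}
\begin{proof}
The ring $\B(X)$ is graded and compatible with pullback, and $\exp(\beta)$ is a unit of $\B(X)$ for $\beta\in\B^1(X)$. All three statements follow.
\end{proof}

\subsection{Labelled strata}

\begin{definition}
Let $S$ be a model of $\Mbar_{g,n}$. A \emph{labelled stratum} of $S$ consists of
\begin{enumerate}
\item a connected finite \'etale cover $V$ of a closed stratum $W$, with induced map $i\colon V\to S$;
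\item a lift $p\colon V\to\Mbar_\Gamma$ of the map $V\to\Mbar_{g,n}$, where $\Gamma$ is the dual graph over the generic point of $W$.
\end{enumerate}
We write $R^\lo\subseteq\LogCH(\Mbar_{g,n})$ for the $\B$-module generated by the classes $i_*p^*\gamma$. Here $V$ runs over the labelled strata of all models, and $\gamma$ over the monomials in $\psi$ and $\kappa$ classes on $\Mbar_\Gamma$.
\end{definition}

Decorated logarithmic strata are studied systematically in \cite{PRSS}. We give $V$ the boundary induced by the boundary components of $S$ that do not contain $W$. It has strict normal crossings. The dual graph is constant on the interior of $V$, so $p$ sends interior to interior.

\begin{lemma}\label{lem:strata}
We have $T^\lo\subseteq R^\lo$. Each element of $R^\lo$ can be written using only labelled strata of $S$, for every fine enough model $S$.
\end{lemma}
\begin{proof}
Let $X_m$ be the stack of stable curves with an ordered list of $m$ distinct nodes, each with an ordering of its branches. Its components are the stacks $\Mbar_\Gamma$ for graphs with $m$ edges. The map $X_m\to X_{m-1}$ is finite and unramified of codimension one, with normal class $-\psi_h-\psi_{h'}$ at the last node.

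Let $V$ be finite \'etale over a closed stratum of $S$, with a lift to $X_{m-1}$. \'Etale locally on $V$, the stack $V\times_{X_{m-1}}X_m$ is a disjoint union of zero loci of smoothing parameters of the remaining nodes. On $S$, each smoothing parameter is a unit times a monomial in boundary equations. On $V$ it therefore either vanishes identically or defines a divisor supported on the boundary. Hence the refined pullback of $[V]$ is a linear combination of terms of two kinds:
\begin{itemize}
\item $(\psi_h+\psi_{h'})\cap[V']$, with $V'$ finite \'etale over $V$;
\item $[V'']$, with $V''$ finite \'etale over a boundary component of $V$.
\end{itemize}
Start from $V=S$ and iterate. This writes the pullback of any class $j_{\Gamma*}\gamma$ as a combination of pushforwards of $\psi$ and $\kappa$ monomials from finite \'etale covers of closed strata. By passing repeatedly to covers of the first kind, we may arrange that all nodes of the generic curve are labelled. Gluing maps pull back $\psi$ and $\kappa$ classes to polynomials in such classes. This proves $T\subseteq R^\lo$, and so $T^\lo\subseteq R^\lo$.

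For the second statement, let $S'\to S$ be a finer model. A closed stratum $W$ of $S$ is a transverse intersection of boundary components, and each of them pulls back to a combination of boundary components of $S'$. A boundary component of $S'$ either contains a given closed stratum or meets it transversally. So the refined pullback of $[W]$ is a sum of terms $\beta\cap[W']$, where $W'$ is a closed stratum mapping into $W$ and $\beta$ is a polynomial in boundary divisors. Now pull back along $V\to W$, and label the remaining nodes as above.
\end{proof}

\begin{lemma}\label{lem:normal}
Let $V$ be a labelled stratum of $S$.
\begin{enumerate}
\item For each edge $\{h,h'\}$ of $\Gamma$ there is a combination $\beta$ of boundary components of $S$ such that $p^*(\psi_h+\psi_{h'})-i^*\beta\in\B^1(V)$.
\item We have $i_*\nu_*\B(V)\subseteq\B(\Mbar_{g,n})$.
\end{enumerate}
\end{lemma}
\begin{proof}
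(1) Let $I$ be the set of boundary components containing $W$. The characteristic sheaves satisfy $i^{-1}\ghost_S=\mathbb N^I\oplus\ghost_V$. The smoothing parameter of the edge is a global section of this sheaf, and the associated divisor class is $-p^*(\psi_h+\psi_{h'})$. Its first component is constant, and so comes from boundary divisors of $S$. Its second component is a boundary divisor of $V$.

(2) By \eqref{eq:MPS} it suffices to push forward a normally decorated stratum $V_1\subseteq V$. It is finite \'etale over a closed stratum $W_1$ of $S$, and its normal classes are restrictions of boundary components of $S$. So the pushforward is $[W_1]$ times a polynomial in boundary components. Since $S$ is simple, $[W_1]$ is itself a product of boundary components.
\end{proof}

\subsection{Averaging over a marked point}

\begin{lemma}\label{lem:av}
There is a $\LogCH(\Mbar_{g,n})$-linear map
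\[
\Av\colon\LogCH(\Mbar_{g,n+1})\to\LogCH(\Mbar_{g,n})
\]
which preserves codimension, takes $\B(\Mbar_{g,n+1})$ into $\B(\Mbar_{g,n})$, and satisfies
\[
\Av(z)=\frac{\pi_*(\psi_{n+1}z)}{2g-2+n}\qquad\text{for } z\in\CH(\Mbar_{g,n+1}).
\]
In particular $\Av\circ\pi^*$ is the identity.
\end{lemma}
\begin{proof}
We regard $C=\Mbar_{g,n+1}$ as the universal log curve, so that $\psi_{n+1}=c_1(\omega_\lo)$. Let $z$ be defined on a smooth log blowup $C'\to C$. Apply semistable reduction \cite[Theorem 4.4]{ALT} to $C'\to\Mbar_{g,n}$, as in \cite[\S4.4]{HS}, and then refine the base. We obtain a model $S$ of $\Mbar_{g,n}$ and a subdivision $\tilde C$ of $C_S$, such that $\varpi\colon\tilde C\to S$ is a log curve and $\tilde C\to C$ factors through $C'$. Define
\[
\Av(z)=\frac{\varpi_*(\psi_{n+1}z\cap[\tilde C])}{2g-2+n}\in\CH(S).
\]
This is compatible with refining $S$, because $\varpi$ is flat. By the projection formula it is unchanged if $\tilde C$ is replaced by a proper birational modification. So it is independent of the choices. Linearity and the formula for $z\in\CH(C)$ also follow from the projection formula.

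It remains to treat a product $z$ of boundary divisors of $C'$. On $\tilde C$ these become Cartier divisors given by sections of $\ghost_{\tilde C}^{\mathrm{gp}}$. Let $\Sigma\subseteq\tilde C$ be the locus of nodes and markings of the fibres. Let $M$ be the subspace of the Chow group of $\tilde C$ spanned by
\begin{itemize}
\item the classes supported on $\Sigma$;
\item the classes $\varpi^*P\cap[Y]$, where $P$ is a polynomial in the boundary components of $S$, and $Y$ is an irreducible component of $\varpi^{-1}(W)$ for a closed stratum $W$.
\end{itemize}
We claim that $M$ is stable under intersection with any section $\beta$ of $\ghost_{\tilde C}^{\mathrm{gp}}$.

Take $Y$ as above. By flatness it dominates $W$ and has dimension $\dim W+1$. Let $Y^\circ$ be the part of $Y\setminus\Sigma$ over the interior of $W$; it is open and dense in $Y$. The map $\varpi$ is strict away from $\Sigma$. So along $Y^\circ$ the sheaf $\ghost_{\tilde C}^{\mathrm{gp}}$ is constant, freely generated by the boundary components of $S$ containing $W$. There is therefore a boundary divisor $\beta'$ on $S$ such that $\beta-\varpi^*\beta'$ is trivial near $Y^\circ$. This difference cuts out a divisor on $Y$, each component of which lies in $\Sigma$ or over a boundary component $W_1$ of $W$. A component of the second kind has dimension $\dim W_1+1$, so it is an irreducible component of $\varpi^{-1}(W_1)$. This proves the claim.

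Since $[\tilde C]\in M$, we get $z\cap[\tilde C]\in M$. On $\tilde C$, the class $\psi_{n+1}$ is the first Chern class of the logarithmic dualising sheaf of $\tilde C/S$. Residues trivialise the square of this sheaf on $\Sigma$, so $\psi_{n+1}$ kills the classes supported there. Finally, $\varpi_*(\psi_{n+1}\cap[Y])$ is a multiple of $[W]$ by dimension. Hence $\Av(z)\in\B(\Mbar_{g,n})$.
\end{proof}

\section{Logarithmic double ramification cycles}

\subsection{The Abel--Jacobi section}

A \emph{weighting} of a stable graph $\Gamma$ is an integer-valued function $w$ on its half-edges, legs included, such that
\begin{itemize}
\item $w$ equals $a_i$ on the $i$th leg;
\item $w(h)+w(h')=0$ for each edge $\{h,h'\}$;
\item at each vertex $v$, the vector $w_v$ of values of $w$ has sum $k(2g_v-2+n_v)$.
\end{itemize}

Let $\J\to\Mbar_{g,n}$ be the semiabelian scheme of line bundles of multidegree zero, with unit section $e$. The bundle $\cL$ defines a section $\sigma$ of $\J$ over $\mathcal M_{g,n}$. We recall the construction of $\LogDR$ from \cite{Hol} and \cite[\S\S3.5, 4.2]{HS}. Every fine enough model $S$ has the following properties.
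\begin{enumerate}
\item[(a)] There is an open union of strata $U\subseteq S$ on which $\sigma$ extends to a proper map $\sigma\colon U\to\J$.
\item[(b)] $\LogDR(A)$ is the pushforward to $S$ of the class $e^![U]$ on $\sigma^{-1}(e)$.
\item[(c)] For each geometric point $s$ of $U$ there is a weighting $w$ of its dual graph such that $\sigma(s)$ restricts to $\omega_\lo^k(-\sum_{h\text{ at }v}w(h)x_h)$ on the normalisation of the component $v$.
\end{enumerate}
For the properness in (a), note that $U$ is a monoidal alteration of the universal normal $\sigma$-extending stack. By its universal property, that stack is the normalisation of the closure of $\sigma(\mathcal M_{g,n})$ in $\J$. The weights in (c) are the slopes of the piecewise-linear function that twists $\cL$ to multidegree zero. We call a model with these properties \emph{adapted} to $A$.

\begin{lemma}\label{lem:domain}
Let $S$ be adapted to $A$. Let $f\colon Y\to S$ be a map from a smooth proper connected Deligne--Mumford stack, with $U_Y=f^{-1}(U)$ non-empty. Then $U_Y$ is the largest open substack on which the rational section $\sigma\circ f$ of $\J_Y\to Y$ is defined. Moreover $f^*\LogDR(A)$ is the pushforward of $e^![U_Y]$.
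\end{lemma}
\begin{proof}
By (a), the graph of $\sigma$ over $U$ is closed in $\J_S$. So its graph over $U_Y$ is closed in $\J_Y$. Since $U_Y$ is dense, the section extends no further. The second statement holds because Gysin maps commute with each other and with proper pushforward.
\end{proof}

\begin{lemma}\label{lem:unit}
On $\Mbar_{g,n+1}$ we have $\LogDR(A,k)=\pi^*\LogDR(A)$, and $\eta_{(A,k)}\equiv\pi^*\eta_A$ modulo $\B^1$.
\end{lemma}
\begin{proof}
The Jacobian over $\Mbar_{g,n+1}$ is the pullback of $\J$, and the section defined by $(A,k)$ is the pullback of $\sigma$. Apply Lemma \ref{lem:domain} to a model of $\Mbar_{g,n+1}$ which is adapted to $(A,k)$ and maps to $S$. The second claim follows from \eqref{eq:forget}.
\end{proof}

\subsection{Restricting $\LogDR$ to a stratum}

The next lemma is a weak form of the splitting formulas of Spelier \cite{Sp25}. We give a direct proof of the version we need. For a labelled stratum, let $p_v\colon V\to\Mbar_{g_v,n_v}$ denote the components of $p$.

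\begin{lemma}\label{lem:split}
Let $V$ be a labelled stratum of a model adapted to $A$. Either $i^*\LogDR(A)=0$, or there are a weighting $w$ of $\Gamma$ and a homogeneous class $\delta\in\B(V)$ such that
\[
i^*\LogDR(A)=\delta\cdot\prod_v p_v^*\LogDR(w_v)\qquad\text{in }\LogCH(V).
\]
\end{lemma}
\begin{proof}
If $i(V)$ does not meet $U$, the class vanishes. Otherwise the interior of $V$ maps into $U$. Restriction to the components gives an exact sequence of group schemes over $V$,
\[
1\longrightarrow\mathbb G_m^\ell\longrightarrow\J\stackrel{\rho}{\longrightarrow}\prod_v\J_v\longrightarrow1,\qquad \ell=h^1(\Gamma).
\]
Apply (c) at the generic point of $V$. It gives a weighting $w$ such that $\rho\sigma=(\sigma_v)_v$ as rational sections, where $\sigma_v$ is the section defined by $w_v$.

Choose a model $Y$ of $V$ on which each $p_v$ lifts to a model adapted to $w_v$. Let $U_Y\subseteq U'_Y\subseteq Y$ be the domains of definition of $\sigma$ and $\rho\sigma$. Both contain the interior. Let $e'$ be the unit section of $\prod\J_v$, and put
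\[
K=(\rho\sigma)^{-1}(e'),\qquad z=e'^{\,!}[U'_Y]\in\CH_*(K).
\]
By Lemma \ref{lem:domain}, applied at each vertex, $K$ is closed in $Y$ and $z$ pushes forward to $\prod_vp_v^*\LogDR(w_v)$. By the same lemma, $e^![U_Y]$ pushes forward to $i^*\LogDR(A)$.

Pulling back the torsor $\rho$ along $\rho\sigma$ gives $\ell$ line bundles on $U'_Y$. The section $\sigma$ gives a rational section of each, invertible on the interior. Their divisors extend to boundary divisors $E_1,\dots,E_\ell$ on $Y$. After refining $Y$ we may assume that $E_j=E_j^+-E_j^-$, with $E_j^+$ and $E_j^-$ effective and disjoint. To achieve this, blow up the sum of the ideals of the positive and negative parts, and pass to a model. By definition, $U_Y$ is the complement in $U'_Y$ of all the $E_j^\pm$.

Over $K$ the torsor is canonically trivial. The rational sections therefore give isomorphisms $\cO(E_j^+)|_K\cong\cO(E_j^-)|_K$. The canonical sections of these two bundles have no common zero, so they define a map
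\[
\phi\colon K\to(\mathbb P^1)^\ell,\qquad \phi_j^*\cO(1)=\cO(E_j^+)|_K .
\]
The preimage of $\mathbb G_m^\ell$ is $K\cap U_Y$, and there $\phi$ is the map $\sigma$ into the kernel of $\rho$.

The unit section of $\J$ is the composite of two regular embeddings: the unit section $1$ of $\mathbb G_m^\ell$, and the inclusion $\mathbb G_m^\ell\to\J$. The latter is a flat base change of $e'$. Hence $e^![U_Y]=1^!z$, where $1$ is regarded as a point of $(\mathbb P^1)^\ell$. The pushforward of $1^!z$ to $K$ is $\prod_jc_1(\phi_j^*\cO(1))\cap z$. So we can take $\delta=E_1^+\cdots E_\ell^+$.
\end{proof}

\section{The ideal generated by $\LogDR$}

\subsection{Varying the weights}

We first recall Pixton's formula. Let $\varpi\colon\tilde C\to S$ be a prestable curve of genus $g$, and let $\cF$ be a line bundle on it of total degree zero. Put
\begin{align*}
\mathsf P(\cF)&=\exp\big(-\tfrac12\varpi_*(c_1(\cF)^2)\big)\,G(\cF),\\
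G(\cF)&=\sum_{\Gamma}\frac1{|\operatorname{Aut}\Gamma|}\,j_{\Gamma*}\sum_{m\in\mathbb N^{E(\Gamma)}}c_{\Gamma,m}(\underline{\deg}\,\cF)\prod_{e=\{h,h'\}}(\psi_h+\psi_{h'})^{m_e}.
\end{align*}
Here $\Gamma$ runs over prestable graphs, the classes are pulled back to $S$, and the multidegree $\underline{\deg}\,\cF$ is locally constant on the source of $j_\Gamma$. The number $c_{\Gamma,m}(\underline d)$ is the constant term of the polynomial which for large $q$ equals
\[
q^{-h^1(\Gamma)}\sum_w\prod_{e=\{h,h'\}}\frac{(-1)^{m_e}}{(m_e+1)!}\Big(\frac{w(h)w(h')}2\Big)^{m_e+1}.
\]
In this sum $w$ assigns values in $\{0,\dots,q-1\}$ to the halves of the edges, with sum $0$ modulo $q$ on each edge and sum $\underline d(v)$ modulo $q$ at each vertex $v$. We use the following known results.
\begin{enumerate}
\item[(P1)] $\mathsf P^g(\cF)=\DR(\cF)$, and $\mathsf P^c(\cF)=0$ for $c>g$ \cite[Theorems 7 and 8]{BHPSS}.
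\item[(P2)] $c_{\Gamma,m}(\underline d)$ is a polynomial in $\underline d$ \cite[Theorem 4.1]{Sp24}; see also \cite{Pix23}.
\item[(P3)] There are a model $S$ of $\Mbar_{g,n}$, a subdivision $\tilde C$ of $C_S$ which is a log curve over $S$, and a Cartier divisor $D$ on $\tilde C$ supported over the boundary of $S$, such that $\LogDR(A)=\DR(\cL(D))$ \cite[\S4.5]{HS}.
\item[(P4)] For such a curve $\tilde C/S$ we have $G(\cF)\in\B$ for every $\cF$ \cite[\S4.6]{HS}.
\end{enumerate}
Statement (P4) also follows from the proofs of Lemmas \ref{lem:strata} and \ref{lem:normal}, which do not use stability of the curve.

\begin{definition}
Let $H\subseteq\Q^n$ be an affine subspace containing $A$. A \emph{deformation of $\LogDR(A)$ over $H$} is a polynomial $Z(b)$ on $H$, with coefficients in $\LogCH(\Mbar_{g,n})$, such that
\begin{enumerate}
\item[(Z1)] $Z^c(b)=0$ for all $c>g$;
\item[(Z2)] $Z^g(A)=\LogDR(A)$;
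\item[(Z3)] the polynomial $\exp(\eta_b/2)Z(b)$ has coefficients in $\B$.
\end{enumerate}
\end{definition}

We do not require $Z^g(b)=\LogDR(b)$ for $b\neq A$.

\begin{lemma}\label{lem:deform}
There is a deformation of $\LogDR(A)$ over the hyperplane $\sum b_i=k(2g-2+n)$ whose degree in $b$ is at most a constant $\Delta(g)$ depending only on $g$.
\end{lemma}
\begin{proof}
Fix $S$, $\tilde C$ and $D$ as in (P3). For an integer point $b$ of the hyperplane, let $\cL_b$ be the pullback of $\omega_\lo^k(-\sum b_ix_i)$ to $\tilde C$, and put $Z(b)=\mathsf P(\cL_b(D))$. Conditions (Z1) and (Z2) follow from (P1) and (P3). We have
\[
\varpi_*\big(c_1(\cL_b(D))^2\big)=\eta_b+2\varpi_*(c_1(\cL_b)\cdot D)+\varpi_*(D^2).
\]
The last two terms are affine-linear in $b$. They are divisor classes supported on the boundary of $S$, so they lie in $\B^1$. With (P4) this gives $\exp(\eta_b/2)Z(b)\in\B$.

The multidegree of $\cL_b(D)$ is affine-linear in $b$, so $Z(b)$ is polynomial by (P2). The integer points are Zariski dense in the hyperplane, so (Z1) and (Z3) hold for this polynomial. By (Z1), its degree is controlled by the pairs $(\Gamma,m)$ with $\sum_e(m_e+1)\le g$. The polynomial $c_{\Gamma,m}$ does not depend on the genera or the legs of $\Gamma$. So only finitely many such polynomials occur, independently of $n$, $k$ and $A$.
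\end{proof}

\subsection{Removing the condition on the sum of the weights}

We need an elementary lemma. For $k\neq0$ it is the symmetrisation argument of Minsky and Papert for functions on a cube.

\begin{lemma}\label{lem:sym}
Let $I\subseteq\Q[y_1,\dots,y_N]$ be the ideal generated by the $y_j^2-k^2$, and let $\tau=\sum_j(y_j-k)$. There is a linear map $\varepsilon\colon\Q[y_1,\dots,y_N]\to\Q[t]$ such that
\begin{enumerate}
\item $\varepsilon(I)=0$;
\item $\varepsilon(F)(0)=F(k,\dots,k)$;
\item $\varepsilon(f(\tau)F)=f(t)\,\varepsilon(F)$ whenever $\deg f+\deg F\le N$.
\end{enumerate}
\end{lemma}
\begin{proof}
The squarefree monomials form a basis of $\Lambda=\Q[y]/I$. So the elementary symmetric polynomials $e_0,\dots,e_N$ form a basis of the invariants $\Lambda^{S_N}$. For $j\le N$, the element $\tau^j$ of $\Lambda$ is $j!\,e_j$ plus a combination of $e_0,\dots,e_{j-1}$. Hence $1,\tau,\dots,\tau^N$ is also a basis.

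Define $\varepsilon(F)$ to be the polynomial of degree at most $N$ whose value at $\tau$ is the $S_N$-average of $F$ in $\Lambda$. Then (1) is clear, and $\deg\varepsilon(F)\le\deg F$. Evaluation at $(k,\dots,k)$ is an $S_N$-invariant ring homomorphism $\Lambda\to\Q$ that kills $\tau$, which gives (2). The two sides of (3) have degree at most $N$ and the same value at $\tau$, so they are equal.
\end{proof}

\begin{proposition}\label{prop:free}
There is a deformation of $\LogDR(A)$ over all of $\Q^n$.
\end{proposition}
\begin{proof}
For $n=0$ this is Lemma \ref{lem:deform}, so let $n\ge1$. Choose
\[
N>\Delta(g)+2(3g-3+n),
\]
and let $\pi\colon\Mbar_{g,n+N}\to\Mbar_{g,n}$ be the forgetful map. Lemma \ref{lem:deform} gives a deformation $Z_+(b,y)$ of $\LogDR(A,k,\dots,k)$, of degree at most $\Delta(g)$. We use $b'=(b_2,\dots,b_n)$ and $y=(y_1,\dots,y_N)$ as coordinates on its hyperplane, so that
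\begin{equation}\label{eq:b1}
b_1=k(2g-2+n)-b_2-\dots-b_n-\tau .
\end{equation}
By \eqref{eq:forget},
\[
\eta_{(b,y)}=\pi^*\eta_b-\sum_{j=1}^N(y_j^2-k^2)\psi_{n+j}+\beta(b),
\]
where $\beta(b)$ is a polynomial with coefficients in $\B^1(\Mbar_{g,n+N})$. So by (Z3), the polynomial $\exp(\pi^*\eta_b/2)Z_+$ is congruent modulo $I$ to one with coefficients in $\B(\Mbar_{g,n+N})$.

Let $F(b',y)$ be obtained from $Z_+$ by applying $\Av$ to its coefficients $N$ times. By Lemma \ref{lem:av},
\begin{equation}\label{eq:modI}
\exp(\eta_b/2)\,F\ \in\ \B[b',y]+I\cdot\LogCH(\Mbar_{g,n})[b',y].
\end{equation}
Apply $\varepsilon$ in the variables $y$, and put $Z=\varepsilon(F)$. This is a polynomial in $b'$ and $t$. We regard it as a polynomial on $\Q^n$ by setting $t=k(2g-2+n)-\sum_{i=1}^nb_i$, which is \eqref{eq:b1} with $t$ in place of $\tau$.

Both $\Av$ and $\varepsilon$ preserve codimension, so (Z1) holds. At $b=A$ we have $t=0$. Lemmas \ref{lem:sym}(2) and \ref{lem:unit} then give
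\[
Z^g(A)=\Av^N\big(\LogDR(A,k,\dots,k)\big)=\LogDR(A),
\]
which is (Z2).

The factor $\exp(\eta_b/2)$ in \eqref{eq:modI} depends on $y$ only through $\tau$. Its degree in $\tau$ is at most $2(3g-3+n)$, because $\LogCH(\Mbar_{g,n})$ vanishes above codimension $3g-3+n$. By the choice of $N$, Lemma \ref{lem:sym}(3) gives
\[
\exp(\eta_b/2)\,Z=\varepsilon\big(\exp(\eta_b/2)\,F\big).
\]
The right side has coefficients in $\B$, by \eqref{eq:modI} and Lemma \ref{lem:sym}(1). This is (Z3).
\end{proof}

\subsection{Multiplying by $\psi$ and $\kappa$ classes}

\begin{proposition}\label{prop:monomial}
For every monomial $\gamma$ in the $\psi$ and $\kappa$ classes of $\Mbar_{g,n}$, the class $\gamma\cdot\LogDR(A)$ is $\eta_A$-leading.
\end{proposition}
\begin{proof}
We use induction on the number of $\kappa$ factors, for all $n$ and $A$ at once.

Suppose first that $\gamma=\prod\psi_i^{m_i}$. Take $Z$ as in Proposition \ref{prop:free}, and put $b=A+u$ with independent variables $u_1,\dots,u_n$. By (Z3), every coefficient of the polynomial
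\begin{equation}\label{eq:extract}
\exp\Big(-\sum_i\big(a_iu_i+\tfrac12u_i^2\big)\psi_i\Big)\,Z(A+u)
\end{equation}
lies in $\exp(-\eta_A/2)\B$. Let $s_i$ be the order of vanishing of $a_iu_i+\frac12u_i^2$ at zero, so $s_i=1$ if $a_i\ne0$ and $s_i=2$ otherwise. Consider the coefficient of $\prod u_i^{s_im_i}$ in \eqref{eq:extract}.

A monomial $\prod\psi_i^{m'_i}$ in the expansion of the exponential contributes only if $m'_i\le m_i$ for all $i$. The monomial with $m'=m$ contributes a non-zero rational multiple of $\gamma\cdot Z(A)$. By (Z1), all the others contribute in codimension less than $g+\sum m_i$. So the coefficient vanishes above codimension $g+\sum m_i$. By (Z2), its part in that codimension is a non-zero multiple of $\gamma\cdot\LogDR(A)$, as required.

Now let $\gamma=\kappa_m\prod_{j\in J}\kappa_{l_j}\prod_i\psi_i^{m_i}$. The monomial
\[
\gamma_+=\psi_{n+1}^m\prod_{j\in J}\kappa_{l_j}\prod_{i\le n}\psi_i^{m_i}
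\]
on $\Mbar_{g,n+1}$ has fewer $\kappa$ factors. By induction and Lemma \ref{lem:unit}, the class $\gamma_+\cdot\pi^*\LogDR(A)$ is $\pi^*\eta_A$-leading. By Lemma \ref{lem:av}, the map $\Av$ takes $\pi^*\eta_A$-leading classes to $\eta_A$-leading classes. So $\pi_*(\psi_{n+1}\gamma_+)\cdot\LogDR(A)$ is $\eta_A$-leading. By \eqref{eq:forget},
\[
\pi_*(\psi_{n+1}\gamma_+)=\prod_i\psi_i^{m_i}\sum_{J'\subseteq J}\kappa_{m+\sum_{j\in J'}l_j}\prod_{j\notin J'}\kappa_{l_j}.
\]
The term with $J'=\emptyset$ is $\gamma$. All other terms have fewer $\kappa$ factors than $\gamma$, so the induction is complete.
\end{proof}

\subsection{Multiplying by decorated strata}

Since $T^\lo\subseteq R^\lo$, the following result implies Theorem \ref{thm:main}.

\begin{theorem}\label{thm:strong}
For every homogeneous $\alpha\in R^\lo$, the class $\alpha\cdot\LogDR(A)$ is $\eta_A$-leading. In particular $R^\lo\cdot\LogDR(A)\subseteq\Q[\eta_A]^\lo$.
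\end{theorem}
\begin{proof}
By Lemmas \ref{lem:leading} and \ref{lem:strata} we may assume that $\alpha=i_*p^*\gamma$, for a labelled stratum $V$ of a model $S$ adapted to $A$ and a monomial $\gamma=\prod_v\gamma_v$. Then
\[
\alpha\cdot\LogDR(A)=i_*z,\qquad z=p^*\gamma\cdot i^*\LogDR(A)\in\CH(V).
\]
If $z=0$ there is nothing to prove. Otherwise Lemma \ref{lem:split} gives
\[
z=\delta\cdot\prod_vp_v^*\big(\gamma_v\cdot\LogDR(w_v)\big).
\]
By Proposition \ref{prop:monomial} and Lemma \ref{lem:leading}, this class is leading on $V$ for the divisor class
\[
\sum_vp_v^*\eta_{w_v}=i^*\eta_A-\sum_{e=\{h,h'\}}w(h)^2\,p^*(\psi_h+\psi_{h'}).
\]
Here we used $w(h')=-w(h)$. By Lemma \ref{lem:normal}(1), this divisor class is congruent modulo $\B^1(V)$ to $i^*(\eta_A+\beta)$, for a combination $\beta$ of boundary components of $S$. Thus
\[
z+z'=\exp\big(-i^*(\eta_A+\beta)/2\big)\,P,
\]
where $P\in\B(V)$ and the components of $z'$ have smaller codimension than $z$. Applying $i_*\nu_*$ and the projection formula gives
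\[
i_*z+i_*\nu_*z'=\exp(-\eta_A/2)\cdot\exp(-\beta/2)\,i_*\nu_*P .
\]
By Lemma \ref{lem:normal}(2), the right side lies in $\exp(-\eta_A/2)\B$. Hence $i_*z$ is $\eta_A$-leading.
\end{proof}

\section{Consequences and counterexamples}

\subsection{In the Chow ring of the moduli space of curves}

\begin{proof}[Proof of Corollaries \ref{cor:rfold} and \ref{cor:lambda}]
Let $\alpha\in T$. By \eqref{eq:HS}, the class $\alpha\prod_{j\ge2}\LogDR(\cL_j)$ lies in $T^\lo$. By Theorem \ref{thm:main}, its product with $\LogDR(\cL_1)$ lies in $\B[\eta_1]$. Applying $\nu_*$ and \eqref{eq:MPS} gives $\alpha\cdot\DR(\cL_1,\dots,\cL_r)\in\N[\eta_1]$. For Corollary \ref{cor:lambda}, take $r=1$ and $\cL_1=\cO$.
\end{proof}

\subsection{The class $\eta$ is needed}

\begin{proof}[Proof of Proposition \ref{prop:sharp}(1)]
We work in cohomology. Suppose that $\LogDR(\cL)\in\B$, so that $\DR(\cL)\in\N(\Mbar_{g,3})$. Number the markings of $\Mbar_{2,4}$ by $0,1,2,3$. We claim that
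\begin{equation}\label{eq:genus2}
\DR_2(0,a_1,a_2,a_3)\in\N(\Mbar_{2,4})[\psi_0].
\end{equation}
For $g=2$ this follows from Lemma \ref{lem:unit}. For $g>2$, restrict to $\Mbar_{2,4}\times\Mbar_{g-2,1}$, glued at the marking $0$. The cycle $\DR(\cL)$ restricts to $\DR_2(0,a_1,a_2,a_3)\otimes(-1)^g\lambda_{g-2}$. By the excess intersection formula, $\N(\Mbar_{g,3})$ restricts into $\N(\Mbar_{2,4})[\psi_0]\otimes H^*(\Mbar_{g-2,1})$. Since $\lambda_{g-2}\ne0$, the claim follows.

Fix a smooth curve $C$ of genus two. Restrict \eqref{eq:genus2} to the fibre $C[4]$ of $\Mbar_{2,4}\to\Mbar_2$, and let $f\colon C[4]\to C^4$ be the contraction. The left side becomes $f^*a^*[0]$, where $a\colon C^4\to\operatorname{Jac}(C)$ sends $(x_i)$ to $\sum_{i=1}^3a_ix_i$. The right side consists of polynomials in the canonical class $K_0$ of the factor $0$ and the boundary divisors $D_I$, which lie over the diagonals $\Delta_I$.

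The class $f_*(D_ID_J)$ is supported on $\Delta_I\cap\Delta_J$, and $f^*\Delta_{ij}=\sum_{I\supseteq\{i,j\}}D_I$. It follows that $a^*[0]$ is a linear combination of classes
\[
\Delta_{ij}\Delta_{lm}\ \ (i,j,l,m\text{ distinct}),\qquad \Delta_{ijl},\qquad \Delta_{ij}^2,\qquad K_0\Delta_{ij}.
\]
Write $\Delta_{ij}=o_i+o_j+\xi_{ij}$, where $o_i$ is the point class of the $i$th factor and $\xi_{ij}\in H^1\otimes H^1$. Then $\xi_{ij}\xi_{il}=o_i\xi_{jl}$ for distinct $i,j,l$.

Only the classes $\Delta_{ij}\Delta_{lm}$ have a K\"unneth component of type $(1,1,1,1)$. These three components $\xi_{ij}\xi_{lm}$ are linearly independent, because $\dim H^1(C)=4$. The class $a^*[0]$ has no such component, as $a$ does not depend on $x_0$. So the classes $\Delta_{ij}\Delta_{lm}$ do not occur.

Now consider the K\"unneth components of degree zero on the factor $0$ and of positive degree on each of the other factors. Among the remaining classes only $\Delta_{123}$ has such components, and they sum to $o_1\xi_{23}+o_2\xi_{13}+o_3\xi_{12}$. On the other hand $[0]=\theta^2/2$ for the theta divisor $\theta$, and so
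\[
a^*[0]=\frac12\Big(2\sum_ia_i^2o_i-\sum_{i<j}a_ia_j\xi_{ij}\Big)^2 .
\]
The corresponding part of this class is
\[
-a_1a_2a_3\,(a_1o_1\xi_{23}+a_2o_2\xi_{13}+a_3o_3\xi_{12}).
\]
Hence $a_1=a_2=a_3$. This is impossible, since the $a_i$ are non-zero and sum to zero.
\end{proof}

\subsection{On the Picard stack}

\begin{proof}[Proof of Proposition \ref{prop:sharp}(2)]
The Poincar\'e bundle, rigidified along the marking, defines a map from the universal Jacobian $\J\to\mathcal M_{g,1}$ to $\mathfrak{Jac}$. The log structure is trivial on its image. So $\Q[\eta]^\lo$ pulls back to $\Q[\eta]$, and $\LogDR$ pulls back to the class $[e]$ of the unit section. By (P1) we have $\eta^{g+1}=0$ on $\J$, so $\Q[\eta]$ vanishes in codimension $g+1$. But $\psi_1\cdot[e]$ pushes forward to $\psi_1\in\CH^1(\mathcal M_{g,1})$. This class is non-zero, since it has degree $2g-2$ on the fibres over $\mathcal M_g$.
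\end{proof}

\end{document}
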